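\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\bP{\mathbb P}\def\bQ{\mathbb Q}\def\bZ{\mathbb Z}
\def\cC{\mathscr C}\def\cK{\mathscr K}\def\cO{\mathscr O}
\def\cS{\mathscr S}\def\cT{\mathscr T}\def\cV{\mathscr V}
\def\sfP{{\sf P}}\def\ch{{\sf ch}}\def\td{{\sf td}}\def\rk{{\sf rk}}
\def\id{{\rm id}}\def\pr{{\rm pr}}\def\Zar{{\rm Zar}}\def\BGL{B{\rm GL}}
\def\one{\mathbf 1}\def\oN{\overline N}\def\tX{\widetilde X}

\title{A short proof of the Riemann-Roch theorems for cohomology theory without homotopy invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
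Asakura and Sato proved the Riemann-Roch theorem for higher $K$-theory, with and without denominators, for cohomology theories that need not satisfy homotopy invariance or purity. We give a shorter proof from fewer axioms. Two injectivity statements replace the functorial theory of projective push-forward and the multiplicative theory of universal Chern classes. Gysin maps for simplicial schemes are not needed.
\end{abstract}

\section{Introduction}
For a proper morphism $f:Y\to X$ of smooth quasi-projective varieties, Grothendieck's Riemann-Roch theorem \cite{BS} is the identity
\[ \ch(f_*\alpha)=f_!(\ch(\alpha)\cup\td(T_f))\qquad(\alpha\in K_0(Y)) \]
in the rational Chow ring of $X$. When $f$ is a closed immersion, the individual Chern classes of $f_*\alpha$ obey an integral formula, due to Jouanolou \cite{J}. Gillet \cite{Gi} carried both results over to higher $K$-theory, for cohomology theories with homotopy invariance and purity. These two properties fail for logarithmic Hodge-Witt cohomology and for $p$-adic \'etale Tate twists, and Asakura and Sato \cite{AS} showed that one can do without them. The purpose of this paper is to simplify the proof of their theorem.

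\subsection{Setting and results}
Let $\cC$ be a category of schemes with the following properties.
\begin{enumerate}
\item[($*_1$)] {\it A smooth morphism with target in $\cC$ belongs to $\cC$, and so does its source.}
\item[($*_2$)] {\it A regular closed immersion between objects of $\cC$ belongs to $\cC$.}
\end{enumerate}
Let $\Gamma(*)$ be a graded cohomology theory on $\cC$ with first Chern classes, a projective bundle formula and Gysin maps for regular closed immersions. The axioms are listed in \S\ref{s2}. They are part of the axioms of an admissible cohomology theory in \cite{AS}. For a closed immersion $Y\hookrightarrow X$ we consider the condition
\begin{enumerate}
\item[($\#$)] {\it The blow-up of $X\times\bP^1$ with center $Y\times\{\infty\}$ is in $\cC$.}
\end{enumerate}

\begin{thm}[\S\ref{s6}, \S\ref{s7}]\label{main}
Let $f:Y\to X$ be a projective morphism of regular schemes in $\cC$, and let $\alpha\in K_j(Y)$ with $j\ge0$.
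\begin{enumerate}
\item[\rm(1)] Suppose that $f$ factors through a closed immersion $Y\hookrightarrow\bP^m_X$ satisfying {\rm($\#$)}. Then
\[ \ch(f_*\alpha)=f_!(\ch(\alpha)\cup\td(T_f))\quad\text{in }\ \widehat H_{f(Y)}(X)_\bQ. \]
\item[\rm(2)] Suppose that $f$ is a closed immersion of pure codimension $r\ge1$ satisfying {\rm($\#$)}, with normal bundle $N$. Then for $i\ge1$
\[ C_i(f_*\alpha)=f_!\,\sfP_{i-r,r}\big(\rk\,\alpha,C_1(\alpha),\dots,C_{i-r}(\alpha);c_1(N),\dots,c_r(N)\big) \]
in $H^{2i-j}_Y(X,\Gamma(i))$, where $\sfP_{i-r,r}$ is the universal polynomial of \S\ref{s5}.
\end{enumerate}
\end{thm}

Forgetting supports gives \cite{AS} Theorem 1.1. The case $Y\cong\bP^m_X$, listed separately there, is contained in (1), because an isomorphism satisfies ($\#$). As for $i=0$ in (2), both sides vanish if $j>0$. The case $i=j=0$ would read $1=0$ and has to be excluded, as it is in loc.\ cit.\ Corollary 9.3.

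\subsection{The method and earlier work}
The proof rests on two injectivity statements.

The first is Lemma \ref{split}: {\it an element of $K_j(X)$ becomes a vector bundle minus a trivial bundle after a pull-back which is injective on cohomology}. All that we need about higher Chern classes then follows from the formulas for $c(E\oplus E')$ and $c(E\otimes L)$, with $L$ a line bundle. This replaces homological stability, Chern classes of representations, and the comparison of ring structures on simplicial sheaves, which \cite{AS} \S\S5, 6, 9 take over from \cite{Gi}. Non-split extensions over simplicial schemes never occur. We can therefore drop the axiom on simplicial Gysin maps, whose verification for the motivic complex occupies most of \cite{AS} Appendix A.

The second concerns the blow-up $M$ in ($\#$): {\it the Gysin map of the fiber $X\hookrightarrow M$ over $0$ is injective}. It allows us to compare the two sides of the Riemann-Roch formula on $M$ itself. In \cite{AS} one pushes forward along $M\to X\times\bP^1$, which requires transitivity and base change for projective push-forward (loc.\ cit.\ \S7). We use neither.

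The remaining ingredients are classical. The deformation and the Koszul computation come from Baum-Fulton-MacPherson \cite{BFM}. The closest model for \S\S\ref{s6}--\ref{s7} is the proof for Chow groups in \cite{F} \S15.2, which pushes forward along $M\to X$. Panin's argument \cite{P} and its variants \cite{D2}, \cite{N1}, \cite{N2} avoid that push-forward, but depend on homotopy invariance and localization. Lemma \ref{split} is a sheaf version of the description of $K$-groups by virtual flat bundles \cite{Ka}, and the passage to finite rank is in the spirit of \cite{GS}. Without homotopy invariance, Annala-Iwasa \cite{AI} obtain Chern classes from the projective bundle formula alone, and Tang \cite{T} constructs Gysin maps. Both work with motivic spectra, and we do not use their results.

After stating the axioms in \S\ref{s2}, we treat Chern classes in \S\ref{s3}, push-forward in \S\ref{s4} and the universal polynomial in \S\ref{s5}. Theorem \ref{main} is proved in \S\S\ref{s6}--\ref{s7}. No result of \cite{AS} is used.

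\subsection{Notation and conventions}\label{conv}
Schemes are separated, noetherian, universally catenary and of finite dimension. Cohomology is Zariski cohomology. A morphism $Y\to X$ is {\it projective} if it factors through a closed immersion into some $\bP^m_X$. We write $\bP(E)$ for the bundle of lines in a vector bundle $E$, and $\one$ for the trivial line bundle. If $W$ is an $X$-scheme and $Z\subset X$ is closed, then $H_Z(W)$ and $K^Z_j(W)$ have support in the inverse image of $Z$.

We use the following standard facts about regular schemes.
\begin{enumerate}
\item[(K1)] For $f:Y\to X$ projective, $\alpha\in K^Z_j(X)$ and $\beta\in K_0(Y)$, we have $f_*(f^*\alpha\cdot\beta)=\alpha\cdot f_*\beta$ (\cite{TT} 3.17).
\item[(K2)] The push-forward $K_j(Y)\to K^Y_j(X)$ of a closed immersion commutes with Tor-independent base change (\cite{TT} 3.18).
\item[(K3)] For $p:\bP^m_X\to X$, each element of $K^Z_j(\bP^m_X)$ has the form $\sum_{k=0}^m p^*\alpha_k\cdot[\cO(-k)]$ with $\alpha_k\in K^Z_j(X)$ (\cite{Q} \S8, \cite{TT} 4.1).
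\item[(K4)] Each coherent sheaf is a quotient of a vector bundle (\cite{SGA6} II 2.2.7.1).
\end{enumerate}

\section{Axioms of cohomology theory}\label{s2}
We are given complexes $\Gamma(i)$ $(i\in\bZ)$ of abelian sheaves on $\cC_\Zar$, with $\Gamma(0)$ in degrees $\ge0$, and an associative, commutative and unital product $\Gamma(i)\otimes^{\mathbb L}\Gamma(i')\to\Gamma(i+i')$ in the derived category. We assume the following.
\begin{enumerate}
\item[(A1)] ({\it First Chern class}) A morphism $\cO^\times[-1]\to\Gamma(1)$ is given. It defines $c_1(L)$ for a line bundle $L$. On a projective bundle we put $\xi:=c_1(\cO(1))$.
\item[(A2)] ({\it Projective bundle formula}) If $E$ has rank $r+1$ and $p:\bP(E)\to X$ is the projection, then $1,\xi,\dots,\xi^r$ induce isomorphisms
\[ \textstyle\bigoplus_{k=0}^r\Gamma(i-k)_X[-2k]\cong Rp_*\Gamma(i)_{\bP(E)}. \]
\item[(A3)] ({\it Gysin maps}) A regular closed immersion $f:Y\to X$ of pure codimension $r$ in $\cC$ comes with morphisms $f_!:f_*\Gamma(i)_Y\to\Gamma(i+r)_X[2r]$ in $D(X_\Zar)$, such that
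\begin{enumerate}
\item[(a)] $f_!(1)=c_1(\cO(Y))$ in $H^2(X,\Gamma(1))$ if $r=1$;
\item[(b)] $f_!(f^*x\cup y)=x\cup f_!y$;
\item[(c)] $(f\circ g)_!=f_!\circ g_!$;
\item[(d)] $f_!$ commutes with pull-back in any cartesian square of schemes lying in $\cC$ in which the base change of $f$ is again regular of pure codimension $r$.
\end{enumerate}
Here (b)--(d) are identities of morphisms in the derived category.
\end{enumerate}

Let $H_Z(W)$ be the direct sum of all the groups $H^a_Z(W,\Gamma(i))$, and let $\widehat H_Z(W)_\bQ$ be the product of all the $H^a_Z(W,\Gamma(i))\otimes\bQ$. Since (A2) and (A3)(b)--(d) are statements about sheaves, they hold with supports. For a Cartier divisor $\iota:D\to W$ in $\cC$, (a) and (b) give
\begin{equation}\label{div}
\iota_!\iota^*x=c_1(\cO(D))\cup x\qquad(x\in H_Z(W)).
\end{equation}
Any $X$-morphism of smooth schemes over an object $X$ of $\cC$ is in $\cC$, as one sees by factoring it through its graph.

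\section{Chern class and character}\label{s3}
Fix a regular scheme $X$ in $\cC$. The axiom (A3) plays no role in this section.

Let $E$ be a vector bundle of rank $e$ on a simplicial scheme smooth over $X$. The isomorphism (A2) holds for $E$, since it can be checked at each level. Following \cite{Gr}, the Chern classes of $E$ are the coefficients of the unique homogeneous polynomial
\[ q_E(t)=t^e+c_1(E)t^{e-1}+\dots+c_e(E) \]
such that $q_E(\xi)=0$ on $\bP(E)$. They commute with pull-back. We put $c(E):=q_E(1)$, and write formally $q_E(t)=\prod_k(t+a_k)$, calling the $a_k$ the Chern roots.

\begin{lem}\label{bundles}
We have $q_{E\oplus E'}=q_E\,q_{E'}$, and $q_{E\otimes L}(t)=q_E(t+c_1(L))$ for a line bundle $L$.
\end{lem}
\begin{proof}
The complement of $\bP(E')$ in $\bP(E\oplus E')$ projects to $\bP(E)$, compatibly with $\cO(1)$. Hence $q_E(\xi)$ vanishes there and lifts to a class with support in $\bP(E')$. Likewise $q_{E'}(\xi)$ lifts to a class with support in $\bP(E)$. The supports are disjoint, so $q_E(\xi)q_{E'}(\xi)=0$. For the second formula, note that $\bP(E\otimes L)=\bP(E)$ and $\xi_E=\xi_{E\otimes L}+c_1(L)$.
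\end{proof}

We now recall the definition of higher Chern classes. We work in the unpointed homotopy category of simplicial sheaves on $X_\Zar$. For such a sheaf $\cT$, with chain complex $\bZ[\cT]$, the groups
\[ A^i(\cT):={\rm Hom}_{D(X_\Zar)}(\bZ[\cT],\Gamma(i)_X[2i]) \]
form a commutative graded ring. A {\it bundle on $\cT$} is a morphism from $\cT$ to $\cV:=\coprod_n\BGL_n(\cO_X)$. If $\cT$ is the sheaf of sections of a smooth simplicial $X$-scheme $W$, restriction to the small site gives a natural ring homomorphism $H^{2*}(W,\Gamma(*))\to A^*(\cT)$. The universal bundles on the simplicial schemes $\BGL_{n,X}$ therefore provide Chern classes $c_i(E)\in A^i(\cT)$ for every bundle $E$ on every $\cT$. Lemma \ref{bundles} holds for them, because it holds on $\BGL_{n,X}\times_X\BGL_{n',X}$. For a vector bundle on $X$ we recover the usual classes, by computing on the nerve of a trivializing covering.

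Let $\cK$ be the sheaf of $K$-theory spaces, and let $K(\cT)$ be the group of morphisms $\cT\to\cK$. A bundle $E$ on $\cT$ has a class $[E]\in K(\cT)$. Let $\cV_0\to\cV_1\to\cdots$ be copies of $\cV$ with transition maps $E\mapsto E\oplus\one$. Their colimit is $\cV_\infty=\bZ\times\BGL(\cO_X)$. We use Quillen's comparison theorem in the following form (\cite{Gra}, \cite{Gi} Proposition 2.15).
\begin{enumerate}
\item[(K5)] There is a morphism $\cV_\infty\to\cK$, given on $\cV_m$ by $E\mapsto[E]-m$, which is the plus construction on each stalk. In particular, its stalks have acyclic homotopy fibers.
\end{enumerate}
Thus $A^i(\cK)=A^i(\cV_\infty)$, and this group surjects onto $\varprojlim_m A^i(\cV_m)$ by Milnor's exact sequence. The universal Chern class $C_i\in A^i(\cK)$ of \cite{Gi} and \cite{AS} \S5 is, by its construction, a lift of the compatible system of classes $c_i$. Writing $C_i(\alpha):=\alpha^*C_i$ for $\alpha\in K(\cT)$, and $C:=1+C_1+C_2+\cdots$, this means that
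\begin{equation}\label{univ}
C([E]-m)=c(E).
\end{equation}
We use no other property of $C$. The Chern character is
\[ \ch:=\rk+\sum_{i\ge1}\frac{(-1)^{i-1}}{(i-1)!}(\log C)_i, \]
where the subscript denotes the component of degree $i$.

For $Z\subset X$ closed, let $\cS=\cS^j_Z$ be the constant $j$-sphere on $Z$, extended to $X$ by the base point. Then $\bZ[\cS]\cong\bZ_X\oplus\bZ_Z[j]$, so
\[ A^i(\cS)=H^{2i}(X,\Gamma(i))\oplus H^{2i-j}_Z(X,\Gamma(i)). \]
An element $\alpha\in K^Z_j(X)$ defines a pointed morphism $\cS\to\cK$. The classes $C_i(\alpha)$ $(i\ge1)$ and $\ch(\alpha)$ lie in the second summands, and are by definition the higher Chern classes and character of $\alpha$. Polynomials in these classes, as in Theorem \ref{main}\,(2), are evaluated in the ring $A^*(\cS)$. All of this is compatible with enlarging $Z$.

\begin{lem}\label{split}
For $\alpha,\beta\in K(\cS)$ there are a morphism $u:\cT\to\cS$, bundles $E,E'$ on $\cT$ and an integer $m\ge0$ such that
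\[ u^*\alpha=[E]-m,\qquad u^*\beta=[E']-m, \]
and such that $\bZ[\cT]\to\bZ[\cS]$ has a section in $D(X_\Zar)$. In particular, $u^*:A^*(\cS)\to A^*(\cT)$ is injective.
\end{lem}
\begin{proof}
Replace $(\alpha,\beta):\cS\to\cK^2$ by a fibration, and put $\cT_m:=\cS\times_{\cK^2}\cV_m^2$ for $m\le\infty$. By (K5), the stalks of $\cT_\infty\to\cS$ have acyclic homotopy fibers. Hence
\[ \varinjlim{}_m\ \bZ[\cT_m]=\bZ[\cT_\infty]\longrightarrow\bZ[\cS] \]
is a quasi-isomorphism. The functor ${\rm Hom}(\bZ[\cS],-)=H^0(X,-)\oplus H^{-j}_Z(X,-)$ commutes with filtered colimits of complexes, because $X$ and $X\smallsetminus Z$ are noetherian of finite dimension (\cite{Ha} III 2.7, 2.9). So the inverse of this quasi-isomorphism factors through $\bZ[\cT_m]$ for a finite $m$. Take $\cT:=\cT_m$.
\end{proof}

When we use Chern roots of $E$, we work separately on the finitely many summands of $\cT$ on which $E$ has constant rank.

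\begin{prop}\label{chern}
Let $\alpha,\beta\in K(\cS)$, and let $L$ be a line bundle on $X$ with $l:=c_1(L)$.
\begin{enumerate}
\item[\rm(1)] $C(\alpha)$ commutes with pull-back along smooth morphisms and closed immersions $g:X'\to X$ of regular schemes in $\cC$.
\item[\rm(2)] $C(\alpha+\beta)=C(\alpha)C(\beta)$. In particular, $\ch$ is additive, and the Whitney formula holds for exact sequences of vector bundles on $X$.
\item[\rm(3)] With $u,E,m$ as in Lemma \ref{split}, and $a_k$ the Chern roots of $E$, we have
\[ u^*C(\alpha\cdot[L])=(1+l)^{-m}\prod{}_k\,(1+a_k+l). \]
Moreover $\ch(\alpha\cdot[L])=\ch(\alpha)\exp(l)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The morphism $g^{-1}\cT\to g^{-1}\cS=\cS^j_{g^{-1}Z}$ still has a section on chain complexes, so we may check the assertion on $g^{-1}\cT$. By \eqref{univ} it becomes $c(g^*E)=g^*c(E)$, which holds for the universal bundles.

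(2) After applying $u^*$, this is $c(E\oplus E')=c(E)c(E')$.

(3) By (2) we have $C(\alpha\cdot[L])(1+l)^m=C((\alpha+m)\cdot[L])$, and $u^*$ sends the right hand side to $c(E\otimes L)$. Lemma \ref{bundles} gives the first formula. It follows that $u^*\ch(\alpha\cdot[L])=\sum_k\exp(a_k+l)-m\exp(l)=u^*\ch(\alpha)\exp(l)$.
\end{proof}

\section{Push-forward and sections of projective bundles}\label{s4}
For a projective bundle $p:\bP(V)\to X$ of relative dimension $r$, let
\[ p_\sharp:H_Z(\bP(V))\longrightarrow H_Z(X) \]
take the coefficient of $\xi^r$ in the decomposition (A2). The three statements below are variants of \cite{AS} Lemma 7.5\,(1), Corollary 7.7 and Theorem 7.2\,(1), with direct proofs.

\begin{lem}\label{section}
For every section $\sigma$ of $p$, we have $p_\sharp\sigma_!=\id$ on $H_Z(X)$.
\end{lem}
\begin{proof}
Since $\sigma_!x=p^*x\cup\sigma_!(1)$ by (A3)(b), it suffices to prove $p_\sharp\sigma_!(1)=1$. This is an equality of sections of the sheaf $\mathscr H^0(\Gamma(0))$, so by (A3)(d) we may check it locally on $X$. Locally $\sigma$ is a composite of hyperplane inclusions $\bP^0_X\subset\dots\subset\bP^r_X$. By \eqref{div}, the Gysin map of a hyperplane sends $\xi^k\cup x$ to $\xi^{k+1}\cup x$ for $x\in H(X)$. Hence $\sigma_!(1)=\xi^r$. (If $r=0$, apply this rule to $\tau:\bP^0_X\subset\bP^1_X$ and to $\tau\sigma$, to get $\xi\cup\sigma_!(1)=\xi$ on $\bP^1_X$.)
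\end{proof}

\begin{lem}\label{thom}
Let $N$ be a vector bundle of rank $r$ on a regular scheme $Y$ in $\cC$. Let $s$ be the zero section of $\pi:\oN:=\bP(N\oplus\one)\to Y$, and put $Q:=\pi^*(N\oplus\one)/\cO(-1)$. Then $s_!(1)=c_r(Q)$.
\end{lem}
\begin{proof}
The Whitney formula gives $c_r(Q)=q_N(\xi)$. By Lemma \ref{section}, $\delta:=s_!(1)-q_N(\xi)$ is a polynomial of degree $<r$ in $\xi$. We have $\xi\cup s_!(1)=s_!(s^*\xi)=0$ and $\xi q_N(\xi)=q_{N\oplus\one}(\xi)=0$. Thus $\xi\cup\delta=0$, and $\delta=0$ by (A2).
\end{proof}

\begin{defn}
Let $f:Y\to X$ be a projective morphism of regular schemes in $\cC$, factored as a closed immersion $g:Y\to\bP^m_X$ followed by the projection $p$. Put
\[ f_!:=p_\sharp g_!:H(Y)\to H_{f(Y)}(X),\qquad T_f:=[g^*T_p]-[N_g], \]
where $N_g$ is the normal bundle. If the codimension of $g$ is not constant, $g_!$ is the sum of the Gysin maps of the parts of $Y$ of pure codimension.
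\end{defn}

The next fact serves only to make the statement of Theorem \ref{main} unambiguous. The argument is the usual one, cf.\ \cite{D1}.

\begin{prop}
The map $f_!$ is independent of the factorization.
\end{prop}
\begin{proof}
Let $g':Y\to\bP^n_X$ be a second closed immersion over $X$. Then $(g,g')$ is the composite of a section $\sigma:Y\to\bP^n_Y$ and the base change $\tilde g:\bP^n_Y\to\bP^m_X\times_X\bP^n_X$ of $g$ along the first projection $\pr$. By (A3)(b) and (d), $\tilde g_!$ acts as $g_!$ on each coefficient in (A2). Hence $\pr_\sharp(g,g')_!=g_!$ by Lemma \ref{section}. So $p_\sharp g_!y$ is the coefficient of $\xi^m\xi'^n$ in $(g,g')_!y$, where $\xi,\xi'$ are the two hyperplane classes. This description is symmetric in $g$ and $g'$.
\end{proof}

\section{The universal polynomial}\label{s5}
Let $r\ge1$, and take indeterminates $a_1,\dots,a_e,b_1,\dots,b_r$ of degree $1$ and $t_0$ of degree $0$. For $I\subset\{1,\dots,r\}$ put $b_I:=\sum_{\nu\in I}b_\nu$, and consider the power series
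\[ \phi(a):=\prod_I(1+a-b_I)^{(-1)^{|I|}},\qquad G_e:=\phi(0)^{t_0-e}\prod_{k=1}^e\phi(a_k). \]
The coefficients of $G_e$ are integer-valued polynomials in $t_0$. Setting any $b_\nu$ equal to $0$ turns $\phi$ into $1$, so $b_1\cdots b_r$ divides $G_e-1$. Let $\sigma_k$ and $s_\nu$ be the elementary symmetric functions of the $a$'s and of the $b$'s. For $n\ge0$, define $\sfP_{n,r}$ by
\begin{equation}\label{poly}
(G_e)_{n+r}=s_r\cdot\sfP_{n,r}(t_0,\sigma_1,\dots,\sigma_n;s_1,\dots,s_r)
\end{equation}
with $e\ge n$, and put $\sfP_{n,r}:=0$ for $n<0$. Setting $a_e=0$ turns $G_e$ into $G_{e-1}$. Hence $\sfP_{n,r}$ does not depend on $e$, and \eqref{poly} holds for all $e\ge0$ and $n>-r$. The choice $e=n$ is \cite{AS} Definition 8.3.

In what follows, $\theta$ stands either for $C_i$ with $i\ge1$, or for $\ch$. For a vector bundle $F$ of rank $r$, put
\[ \theta^F(\alpha):=\begin{cases}
\sfP_{i-r,r}(\rk\,\alpha,C_1(\alpha),\dots,C_{i-r}(\alpha);c_1(F),\dots,c_r(F))&(\theta=C_i),\\
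\ch(\alpha)\cup\td(F)^{-1}&(\theta=\ch).
\end{cases} \]
Here $\td$ is the multiplicative class associated with $x/(1-\exp(-x))$. When $\theta=\ch$, we allow $r=0$ and read $H$ as $\widehat H_\bQ$.

\begin{prop}\label{koszul}
Let $F$ be a vector bundle of rank $r$ on a regular scheme $X$ in $\cC$, and put $\lambda_{-1}(F^\vee):=\sum_k(-1)^k[\Lambda^kF^\vee]$. Then for $\alpha\in K_j(X)$
\[ \theta(\alpha\cdot\lambda_{-1}(F^\vee))=c_r(F)\cup\theta^F(\alpha). \]
\end{prop}
\begin{proof}
Pull-back to the flag bundle of $F$ is injective by (A2). So we may assume that $F$ has a filtration with line bundle quotients $L_1,\dots,L_r$. Put $b_\nu:=c_1(L_\nu)$. Then $c(F)=\prod_\nu(1+b_\nu)$ and
\[ \lambda_{-1}(F^\vee)=\sum{}_I\,(-1)^{|I|}\Big[\bigotimes{}_{\nu\in I}\,L_\nu^\vee\Big]. \]
Apply Proposition \ref{chern}\,(2) and (3). For the Chern character we obtain $\ch(\alpha)\prod_\nu(1-\exp(-b_\nu))$, which is $c_r(F)\cup\ch^F(\alpha)$. For the Chern classes we obtain
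\[ u^*C(\alpha\cdot\lambda_{-1}(F^\vee))=\phi(0)^{-m}\prod_{k=1}^e\phi(a_k), \]
where $e$ is the rank of $E$. This is $G_e$ at $t_0=e-m=\rk\,\alpha$. We conclude by \eqref{poly} and the injectivity of $u^*$.
\end{proof}

\section{Riemann-Roch theorem for closed immersions}\label{s6}
For $\theta=C_i$, the following is Theorem \ref{main}\,(2).

\begin{thm}\label{immersion}
Let $f:Y\to X$ be a closed immersion of regular schemes in $\cC$, of pure codimension $r$ and with normal bundle $N$. If $f$ satisfies {\rm($\#$)}, then for $\alpha\in K_j(Y)$
\[ \theta(f_*\alpha)=f_!\,\theta^N(\alpha)\quad\text{in }\ H_Y(X). \]
\end{thm}
\begin{proof}
Put $y:=\theta^N(\alpha)$.

\medskip\noindent{\bf Step 1.} Let $s,\pi,Q$ be as in Lemma \ref{thom}. The section $\one\to Q$ is regular with zero scheme $s(Y)$, so its Koszul complex gives $s_*(1)=\lambda_{-1}(Q^\vee)$. Hence $s_*\alpha=\pi^*\alpha\cdot\lambda_{-1}(Q^\vee)$ by (K1). Since $s^*Q=N$, Proposition \ref{koszul} and Lemma \ref{thom} yield
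\begin{equation}\label{model}
\theta(s_*\alpha)=s_!(1)\cup\theta^Q(\pi^*\alpha)=s_!\big(s^*\theta^Q(\pi^*\alpha)\big)=s_!y\quad\text{in }\ H(\oN).
\end{equation}

\medskip\noindent{\bf Step 2.} Let $M$ be the blow-up in ($\#$), which is regular. We recall its geometry (\cite{FL} IV \S5). The fiber of $M\to\bP^1$ over $0$ is $X$. The fiber over $\infty$ is the sum of the exceptional divisor $\oN$ and a divisor $\tX$, the blow-up of $X$ along $Y$. There are cartesian squares of closed immersions
\[ \xymatrix{
Y\ar[r]^-{e_0}\ar[d]_f & Y\times\bP^1\ar[d]^h & Y\ar[l]_-{e_\infty}\ar[d]^s\\
X\ar[r]^-{\iota_0} & M & \oN\ar[l]_-{\iota_\infty}
} \]
and the image of $h$ does not meet $\tX$. The horizontal arrows are Cartier divisors, so both squares are Tor-independent. They lie in $\cC$ by ($\#$), ($*_1$) and ($*_2$).

Let $\pr:Y\times\bP^1\to Y$ be the projection, and put $\gamma:=\theta(h_*\pr^*\alpha)$, a class with support in the image of $h$. As $\cO(\tX)$ is trivial near this support, excision gives $c_1(\cO(\tX))\cup\gamma=0$. We now enlarge the support to the inverse image of $Y\subset X$, which contains $\oN$, and compute in $H_Y(M)$:
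\begin{align*}
\iota_{0!}\,\theta(f_*\alpha)
&=\iota_{0!}\iota_0^*\gamma=c_1(\cO(X))\cup\gamma &&\text{by (K2) and \eqref{div}}\\
&=c_1(\cO(\oN))\cup\gamma &&\text{as }\cO(X)\cong\cO(\oN+\tX)\\
&=\iota_{\infty!}\iota_\infty^*\gamma=\iota_{\infty!}\,\theta(s_*\alpha) &&\text{by \eqref{div} and (K2)}\\
&=\iota_{\infty!}s_!y=h_!e_{\infty!}y &&\text{by \eqref{model} and (A3)(c)}\\
&=h_!e_{0!}y=\iota_{0!}f_!y.
\end{align*}
In the last line we used that $e_{0!}y$ and $e_{\infty!}y$ both equal $\xi\cup\pr^*y$, by \eqref{div}.

\medskip\noindent{\bf Step 3.} It remains to show that $\iota_{0!}:H_Y(X)\to H_Y(M)$ is injective. The composite $M\to X\times\bP^1\to X$ is projective in the sense of \cite{EGA} 5.5.2, by loc.\ cit.\ 5.5.5. That is, $M$ is closed in ${\rm Proj}\,{\rm Sym}\,\mathscr F$ for a coherent sheaf $\mathscr F$ on $X$. By (K4) we get a closed immersion $k:M\to\bP(V)$ into a projective bundle $p:\bP(V)\to X$. Then $k\iota_0$ is a section of $p$. The immersion $k$ is regular because both schemes are, and it has pure codimension because $\iota_0(X)$ meets every component of $M$. Now (A3)(c) and Lemma \ref{section} give $p_\sharp k_!\iota_{0!}=\id$.
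\end{proof}

\begin{rem}
One cannot always take $V$ trivial. Let $X$ be a smooth complete complex threefold with no non-trivial nef line bundle \cite{FP}, and let $Y$ be a point. A morphism $M\to\bP^n$ is constant on each fiber $X\times\{t\}$ with $t\ne\infty$, so it factors through $\bP^1$ and contracts $\oN$. Thus $M\to X\times\bP^1$ is not projective in the sense of \S\ref{conv}, which is the sense required for the push-forward of \cite{AS} \S7. The proof above covers this case too.
\end{rem}

\section{Grothendieck-Riemann-Roch theorem}\label{s7}
\begin{lem}\label{proj}
Let $X$ be a regular scheme in $\cC$, and let $p:\bP^m_X\to X$ be the projection. For $\beta\in K^Z_j(\bP^m_X)$ we have $\ch(p_*\beta)=p_\sharp(\ch(\beta)\cup\td(T_p))$ in $\widehat H_Z(X)_\bQ$.
\end{lem}
\begin{proof}
By (K3) we may assume that $\beta=p^*\alpha\cdot[\cO(-k)]$ with $0\le k\le m$. By (K1), $p_*\beta$ is $\alpha$ for $k=0$ and is $0$ otherwise. On the other side, $\ch(\beta)=p^*\ch(\alpha)\exp(-k\xi)$ by Proposition \ref{chern}, and $\xi^{m+1}=0$ by Lemma \ref{bundles}. By the Euler sequence, the right hand side is therefore $\ch(\alpha)$ times
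\[ \mathop{\rm Res}_{x=0}\frac{\exp(-kx)\,dx}{(1-\exp(-x))^{m+1}}=\mathop{\rm Res}_{z=0}\frac{(1-z)^{k-1}\,dz}{z^{m+1}}\qquad(z=1-\exp(-x)). \]
This residue is $1$ for $k=0$, and $0$ for $1\le k\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1)}]
Write $f=p\circ g$, where $g:Y\to\bP^m_X$ satisfies ($\#$). Theorem \ref{immersion} gives $\ch(g_*\alpha)=g_!(\ch(\alpha)\cup\td(N_g)^{-1})$ with support in $Y$. (If the codimension is not constant, apply it to each pure part of $Y$ in the complement of the others, and use excision and additivity.) By Lemma \ref{proj} with $Z=f(Y)$, and (A3)(b),
\begin{align*}
\ch(f_*\alpha)&=p_\sharp\big(g_!(\ch(\alpha)\cup\td(N_g)^{-1})\cup\td(T_p)\big)\\
&=p_\sharp g_!\big(\ch(\alpha)\cup\td(N_g)^{-1}\cup\td(g^*T_p)\big)=f_!(\ch(\alpha)\cup\td(T_f)).\qedhere
\end{align*}
\end{proof}

\end{document}
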